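\documentclass[a4paper,centertags,oneside,12pt]{amsart}
\usepackage{mathrsfs,amssymb}
\usepackage[width=6.4in,height=8.5in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Bs}{Bs}
\newcommand{\Ac}{\mathscr{A}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\db}{\overline\partial}

\begin{document}

\title[Short proofs of approximation and equidistribution theorems]
{Short proofs of approximation and equidistribution theorems for pseudo-effective line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Coman, Marinescu and Nguy\^en on the approximation of wedge products of curvature currents by analytic cycles, and on the equidistribution of common zeros of random sections. For adjoint bundles, a single argument covers any number of metrics whose singular sets are in general position.
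\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

This note reproves the five theorems stated in the introduction of \cite{CMN2}. We first fix the notation. We then state the approximation and equidistribution results and compare their proofs with the earlier ones.

\subsection{Background}

Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $n$, $K_X$ is its canonical bundle, $1\leq m\leq n$, and $dd^c=\frac{i}{\pi}\partial\db$. A singular Hermitian metric $h$ on a holomorphic line bundle $L$ has {\it weight} $u=-\log|e|_h$ in a local holomorphic frame $e$, and {\it curvature current} $c_1(L,h)=dd^cu$. When $c_1(L,h)\geq0$ we take the weights to be plurisubharmonic (psh). The metric is called locally bounded, or continuous, where its weights are. A $(1,1)$-current is {\it strictly positive} on an open set if near each point of that set it dominates a positive multiple of $\omega$.

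Analytic sets $A_1,\ldots,A_m$ are {\it in general position} if $A_J:=\bigcap_{k\in J}A_k$ has codimension at least $|J|$ for all $J\subset\{1,\ldots,m\}$. We write $[s=0]$ for the current of integration over the divisor of a holomorphic section $s$, multiplicities included. Given holomorphic line bundles $L_1,\ldots,L_m$ on $X$, let $\Ac^p$ (resp.\ $\Ac^p_K$) be the set of currents
$$\frac1{p^m}\,[s_1=0]\wedge\ldots\wedge[s_m=0],$$
where the sections $s_k\in H^0(X,L_k^p)$ (resp.\ $s_k\in H^0(X,L_k^p\otimes K_X)$) have zero sets in general position.

For $m=1$ and an ample bundle, the approximation of curvature currents by such currents is due to Demailly \cite[Section 9]{D93b}. Coman and Marinescu \cite{CM3} treated powers $c_1(L,h)^m$, using averages of currents in $\Ac^p$ when $L$ is only big. Coman, Marinescu and Nguy\^en \cite{CMN2} removed the averages and allowed several bundles.

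\subsection{Approximation results}

The first statement is \cite[Theorem 1.1]{CMN2}.

\begin{theorem}\label{T:1}
For $1\leq k\leq m$, let $g_k,h_k$ be singular Hermitian metrics on a holomorphic line bundle $L_k$ over $X$. Assume that:
\begin{itemize}
\item[(i)] both metrics are locally bounded off an analytic set $\Sigma_k$;
\item[(ii)] $c_1(L_k,h_k)\geq0$, and $c_1(L_k,g_k)$ is strictly positive on $X$;
\item[(iii)] the sets $\Sigma_k$ are in general position.
\end{itemize}
Then $\bigwedge_{k=1}^m c_1(L_k,h_k)$ is the weak limit of currents $R_j\in\Ac^{p_j}$ with $p_j\nearrow\infty$.
\end{theorem}

In \cite{CMN2} this is deduced from an equidistribution theorem, obtained by extending the proof in \cite{CMN1} to locally bounded metrics. That proof uses the meromorphic transforms of Dinh and Sibony \cite{DS}, dimension estimates for spaces of sections, and a convergence theorem of Forn\ae ss and Sibony \cite{FS} for wedge products. We avoid all three by choosing the $m$ divisors one after another. At each step the other $m-1$ factors stay fixed, and dominated convergence is enough.

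Less positivity is needed for adjoint bundles.

\begin{theorem}\label{T:2}
For $1\leq k\leq m$, let $g_k,h_k$ be singular Hermitian metrics on a holomorphic line bundle $L_k$ over $X$. Assume that:
\begin{itemize}
\item[(i)] both metrics are continuous off an analytic set $\Sigma_k$;
\item[(ii)] both curvature currents are positive on $X$, and $c_1(L_k,g_k)$ is strictly positive on $X\setminus\Sigma_k$;
\item[(iii)] the sets $\Sigma_k$ are in general position.
\end{itemize}
Then $\bigwedge_{k=1}^m c_1(L_k,h_k)$ is the weak limit of currents $R_j\in\Ac_K^{p_j}$ with $p_j\nearrow\infty$.
\end{theorem}

The case $m=2$ is \cite[Theorem 1.2]{CMN2}. The case where all the $\Sigma_k$ equal one set of codimension at least $m$ is \cite[Theorem 1.3]{CMN2}.

\subsection{Equidistribution results}

Let $V_{k,p}=H^0_{(2)}(X,L_k^p\otimes K_X)$ be the Hilbert space of holomorphic sections that are square integrable for $h_k^{\otimes p}$, the metric on $K_X$ induced by $\omega$, and the volume form $\omega^n$. Give each $\mathbb{P}V_{k,p}$ its Fubini-Study probability measure, and let $\sigma_\infty$ be the product measure on
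$$\Omega_K=\prod_p\big(\mathbb{P}V_{1,p}\times\ldots\times\mathbb{P}V_{m,p}\big).$$
Under the hypotheses below the spaces $V_{k,p}$ are nonzero for large $p$, and the product is taken over such $p$.

\begin{theorem}\label{T:3}
For $1\leq k\leq m$, let $(L_k,h_k)$ be a singular Hermitian holomorphic line bundle over $X$. Assume that:
\begin{itemize}
\item[(i)] $h_k$ is continuous off an analytic set $\Sigma_k$;
\item[(ii)] $c_1(L_k,h_k)$ is positive on $X$ and strictly positive on $X\setminus\Sigma_k$;
\item[(iii)] the sets $\Sigma_k$ are in general position.
\end{itemize}
Then for $\sigma_\infty$-almost every sequence $\{(s_{p1},\ldots,s_{pm})\}_p\in\Omega_K$, the zero sets of $s_{p1},\ldots,s_{pm}$ are in general position for large $p$, and
$$\frac1{p^m}\,[s_{p1}=0]\wedge\ldots\wedge[s_{pm}=0]\longrightarrow\bigwedge_{k=1}^m c_1(L_k,h_k)\quad\text{weakly on }X.$$
\end{theorem}

The same two special cases are \cite[Theorems 1.5 and 1.6]{CMN2}, where they have separate proofs. The first uses Sobolev convergence of psh functions, Siu's decomposition and slicing. The second follows \cite[Theorem 3.4]{CM1}, which uses Oka's inequality for currents. We replace both arguments by one identity, formula \eqref{e:key}, obtained by subtracting a truncation from each potential and multiplying out.

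Both proofs in \cite{CMN2} also rely on \cite{DS} and on the growth of $\dim V_{k,p}$. Here we use the elementary second moment argument of Shiffman and Zelditch \cite[Lemma 3.3]{SZ} instead. Shiffman \cite{Sh} extended it to higher codimension away from base loci; see also \cite{Ba,BG}. This argument does not give the exponential tail bound of the intermediate result \cite[Theorem 4.4]{CMN2}, but the theorems above do not need that bound.

\subsection{Organization of the article}

Section \ref{S:prelim} recalls the four classical results that we quote, proves a lemma on general position, and deduces Theorem \ref{T:2} from Theorem \ref{T:3}. Sections \ref{S:Bergman} and \ref{S:random} prove the estimates we need for Bergman kernels and random divisors. These three sections adapt known arguments. The new steps are in Sections \ref{S:approx} and \ref{S:equi}, which prove Theorems \ref{T:1} and \ref{T:3} and are independent of each other.

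\section{Preliminaries and first reductions}\label{S:prelim}

\subsection{Classical results}

We call a tuple of at most $n$ psh functions {\it admissible} if its members are locally bounded off respective analytic sets in general position. A tuple of positive closed $(1,1)$-currents is admissible if their local potentials are.

\smallskip\noindent
(W) {\it Wedge products} \cite[Proposition 2.9, Corollary 2.11]{D93}. If $(u_1,\ldots,u_m)$ is admissible, then $u_1$ is locally integrable for the trace measure of $\Theta=dd^cu_2\wedge\ldots\wedge dd^cu_m$, and $dd^cu_1\wedge\Theta:=dd^c(u_1\Theta)$ is positive and closed. This inductively defined product is continuous along decreasing sequences of psh functions with admissible limit. In particular, it is symmetric and additive in each factor.

\smallskip\noindent
(S) {\it Support theorem} \cite[III.2.11, III.2.14]{Dbook}. A closed current of order zero and bidimension $(q,q)$, supported in an analytic set $A$ with $\dim A\leq q$, has the form $\sum c_j[Y_j]$. Here the $c_j$ are constants and the $Y_j$ are the $q$-dimensional irreducible components of $A$. In particular, the current is zero if $\dim A<q$.

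\smallskip\noindent
(OT) {\it Extension from a point} \cite{OT}. Let $\phi$ be psh on a ball $B\subset\C^n$, with $\phi(z)>-\infty$. There is a holomorphic $f$ on $B$ with $f(z)=1$ and $\int_B|f|^2e^{-\phi}\leq Ce^{-\phi(z)}$, where $C$ depends only on $B$.

\smallskip\noindent
(H) {\it $L^2$-estimate for $\db$} (\cite[Th\'eor\`eme 5.1]{D82}, see also \cite[Corollary 4.2]{CM2}). Let $(E,h^E)$ be a singular Hermitian line bundle on $X$ with $c_1(E,h^E)\geq\lambda\omega$, where $\lambda\geq0$ is continuous. Let $\alpha$ be a $\db$-closed $E$-valued $(n,1)$-form with $L^2$ coefficients and $I:=\int_X\lambda^{-1}|\alpha|^2\omega^n<\infty$. Then $\alpha=\db v$ for an $E$-valued $(n,0)$-form $v$ with $\int_X|v|^2\omega^n\leq I$.

\smallskip
The cohomology class of an admissible product on $X$ is the product of the classes of its factors. Indeed, if $T=\theta+dd^c\varphi$ with $\theta$ smooth, then $T\wedge\Theta=\theta\wedge\Theta+dd^c(\varphi\Theta)$. So the mass of the product depends only on these classes.

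For a current $R$ on $X$, set $\|R\|_*=\sup\{|\langle R,\Phi\rangle|:\|\Phi\|_{\Cc^2}\leq1\}$. For a positive closed $(m-1,m-1)$-current $\Theta$, let $\mu_\Theta=\Theta\wedge\omega^{n-m+1}$ be its trace measure and $\|\Theta\|=\mu_\Theta(X)$ its mass. Moving $dd^c$ to the test form gives
\begin{equation}\label{e:norm}
\|dd^c(f\Theta)\|_*\leq C\int_X|f|\,d\mu_\Theta,\qquad f\in L^1(\mu_\Theta),
\end{equation}
with $C$ independent of $f$ and $\Theta$.

\subsection{General position}

We write $\Bs V$ for the base locus of a space of sections $V$. The two arguments in the next lemma come from \cite[Proposition 3.2]{CMN1} and \cite[Lemma 3.3]{CM1}.

\begin{lemma}\label{L:gp}
Let $A_1,\ldots,A_m\subset X$ be in general position.
\begin{itemize}
\item[(a)] Let $V$ be a space of holomorphic sections of a line bundle with $\Bs V\subset A_k$. For almost every $s\in V$, replacing $A_k$ by $\{s=0\}$ preserves general position.
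\item[(b)] Let $A_{k,p}\subset X$ be analytic sets such that, for each $k$, any neighborhood of $A_k$ contains $A_{k,p}$ for large $p$. Then $A_{1,p},\ldots,A_{m,p}$ are in general position for large $p$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $k\notin J$, and put $A_\emptyset=X$. An irreducible component of $A_J$ of codimension exactly $|J|$ is not contained in $A_k$, so the sections vanishing on it form a proper subspace of $V$. If $s$ avoids these finitely many subspaces, then $\codim(A_J\cap\{s=0\})>|J|$ for every such $J$.

(b) Otherwise there are $J$ and $q>n-|J|$ such that $\bigcap_{k\in J}A_{k,p}$ has a $q$-dimensional component $Y_p$ for infinitely many $p$. Normalize the currents $[Y_p]$ to have mass one. A limit point is a positive closed current of mass one supported in $A_J$. Since $\dim A_J<q$, this contradicts (S).
\end{proof}

\subsection{Reduction to one metric on each bundle}\label{SS:red}

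We use the perturbation of \cite{CM3,CMN2}. In Theorems \ref{T:1} and \ref{T:2}, the metric $h_k^{1-t}g_k^t$, $0<t<1$, satisfies the hypotheses imposed on $g_k$. By (W), $\bigwedge_kc_1(L_k,h_k^{1-t}g_k^t)$ is a polynomial in $t$, so it tends to $\bigwedge_kc_1(L_k,h_k)$ for $\|\cdot\|_*$ as $t\to0$. It therefore suffices to prove the following when $h_k=g_k$:
\begin{itemize}
\item[$(\ast)$] For each $\delta>0$ there are arbitrarily large $p$ and currents $R\in\Ac^p$ (resp.\ $R\in\Ac_K^p$) with $\|R-\bigwedge_kc_1(L_k,h_k)\|_*<\delta$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{T:2}, assuming Theorem \ref{T:3}]
By the Arzel\`a-Ascoli theorem, weak convergence of positive currents on $X$ implies convergence for $\|\cdot\|_*$. So almost every sequence in $\Omega_K$ gives $(\ast)$.
\end{proof}

\section{Bergman kernel estimates}\label{S:Bergman}

Let $V\neq0$ be a Hilbert space of holomorphic sections of a line bundle on $X$, with an orthonormal basis represented by functions $f_j$ in a local frame. The {\it Fubini-Study current} of $V$ is $\gamma=\frac12dd^c\log\sum_j|f_j|^2$. It lies in the first Chern class of the bundle, and its potentials are smooth off $\Bs V$.

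Let $(L,h)$ satisfy $c_1(L,h)\geq0$, and let $F$ be either $K_X$ or the trivial Hermitian line bundle. Fix a coordinate chart $U$ with frames of $L$ and $F$, and use them to identify sections over $U$ with functions. Let $u$ be the weight of $h$. For $V_p=H^0_{(2)}(X,L^p\otimes F)$, with orthonormal basis $\{f^p_j\}$, put
\begin{equation}\label{e:up}
u_p(z)=\frac1{2p}\log\sum_j|f_j^p(z)|^2=\frac1p\log\max\{|s(z)|:s\in V_p,\ \|s\|\leq1\}.
\end{equation}
If $V_p\neq0$, its Fubini-Study current is $\gamma_p=p\,dd^cu_p$. The following bounds and their proof go back to Demailly \cite{D92,D93b}; see \cite{CM1,CM2,CMN2} for this setting.

\begin{proposition}\label{P:Bergman}
Assume that $c_1(L,h)$ is strictly positive on an open set $W$, with $W=X$ if $F\neq K_X$.
\begin{itemize}
\item[(a)] For each compact $K\subset U$ there is $C$ such that
$u_p(z)\leq\sup_{B(z,r)}u+\frac1p\log(Cr^{-n})$
for all $z\in K$, $p\geq1$ and small $r>0$.
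\item[(b)] For each compact $K\subset U\cap W$ there is $C$ such that $u_p\geq u-C/p$ on $K$ for large $p$.
\end{itemize}
Consequently, the $u_p$ are locally uniformly bounded above on $U$, and $u_p\to u$ pointwise on $U\cap W$. The convergence is locally uniform on any open subset of $U\cap W$ where $u$ is continuous.
\end{proposition}

\begin{proof}
Part (a) follows from \eqref{e:up} and the submean inequality for $|s|^2$ on $B(z,r)$.

For (b), we may assume that $K$ lies in a ball $B\Subset U\cap W$ of diameter less than $1$. Choose smooth functions $\chi,\lambda:X\to[0,1]$ with compact support in $B$, such that $\chi=1$ near $K$ and $\lambda=1$ on $\supp\chi$. For $z\in K$ let $\psi_z=n\chi\log|\cdot-z|\leq0$, extended by zero to $X$. Uniformly in $z$, we have $dd^c\psi_z\geq-C\lambda\omega$, and $\psi_z$ is bounded on $\supp d\chi$. Hence, for large $p$ independent of $z$,
\begin{equation}\label{e:curv}
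p\,c_1(L,h)+c_1(F\otimes K_X^{-1})+dd^c\psi_z\geq\lambda\omega\quad\text{on }X.
\end{equation}
The middle term is the smooth curvature form of $F\otimes K_X^{-1}$. It vanishes if $F=K_X$, and it is absorbed by the first term if $W=X$.

We may assume $u(z)>-\infty$. Let $f$ be given by (OT) for $\phi=2pu$, and regard $\chi f$ as a smooth section of $L^p\otimes F$. By \eqref{e:curv}, (H) applies to $E=L^p\otimes F\otimes K_X^{-1}$ with its metric multiplied by $e^{-2\psi_z}$. It gives a section $v$ of $L^p\otimes F$ with $\db v=f\,\db\chi$ and
$$\|v\|^2\leq\int_X|v|^2_{L^p\otimes F}\,e^{-2\psi_z}\omega^n\leq C\int_B|f|^2e^{-2pu}\leq C'e^{-2pu(z)}.$$
Near $z$, the section $v$ is holomorphic, $u$ is bounded above, and $e^{-2\psi_z}=|\cdot-z|^{-2n}$ is not integrable. So $v(z)=0$. Thus $s=\chi f-v\in V_p$ satisfies $s(z)=1$ and $\|s\|\leq C''e^{-pu(z)}$, and (b) follows from \eqref{e:up}.

The last assertions follow by letting $p\to\infty$ and then $r\to0$, since $u$ is upper semicontinuous.
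\end{proof}

\section{Random divisors and Fubini-Study currents}\label{S:random}

Let $V$ and $\gamma$ be as at the start of Section \ref{S:Bergman}. A {\it Gaussian section} of $V$ is $s=\sum_j\xi_jf_j$, where the $\xi_j$ are independent standard complex Gaussian variables. By unitary invariance, its class in $\mathbb{P}V$ has the Fubini-Study distribution. The next lemma is the estimate of \cite[Lemma 3.3]{SZ}, with a trace measure in place of the volume form.

\begin{lemma}\label{L:Gauss}
Let $T_2,\ldots,T_m$ be positive closed $(1,1)$-currents with potentials locally bounded off analytic sets $A_2,\ldots,A_m$. Assume that $\Bs V,A_2,\ldots,A_m$ are in general position. Put $\Theta=T_2\wedge\ldots\wedge T_m$, with $\Theta=1$ if $m=1$. Then a Gaussian section $s$ of $V$ satisfies
$$\E\,\big\|([s=0]-\gamma)\wedge\Theta\big\|_*^2\leq C\|\Theta\|^2,$$
with $C$ independent of the line bundle, of $V$ and of $\Theta$.
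\end{lemma}

\begin{proof}
By Lemma \ref{L:gp}(a), the tuple $([s=0],T_2,\ldots,T_m)$ is almost surely admissible. The function $\ell_s=\log|s|-\frac12\log\sum_j|f_j|^2$ does not depend on the frame, and the Poincar\'e-Lelong formula gives
$$([s=0]-\gamma)\wedge\Theta=dd^c(\ell_s\Theta).$$
The potentials of $\gamma$ are locally $\mu_\Theta$-integrable by (W), so $\mu_\Theta(\Bs V)=0$. For $x\notin\Bs V$ we have $\ell_s(x)=\log|\sum_j\xi_ja_j|$ for a unit vector $(a_j)$, so $\ell_s(x)$ has the law of $\log|\xi_1|$. The Cauchy-Schwarz inequality and Fubini's theorem give
$$\E\Big(\int_X|\ell_s|\,d\mu_\Theta\Big)^2\leq\|\Theta\|\int_X\E\big(\ell_s(x)^2\big)\,d\mu_\Theta(x)=\|\Theta\|^2\,\E\big(\log^2|\xi_1|\big).$$
The last expectation is finite, and \eqref{e:norm} concludes the proof.
\end{proof}

\section{Approximation by one divisor at a time}\label{S:approx}

\begin{proof}[Proof of Theorem \ref{T:1}]
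By Section \ref{SS:red} we may assume that each $T_k:=c_1(L_k,h_k)$ is strictly positive on $X$, and we must prove $(\ast)$. Fix $\delta>0$. We choose in turn currents $D_k=p_k^{-1}[s_k=0]$, with $s_k\in H^0(X,L_k^{p_k})$, so that the sets
$$\{s_1=0\},\ldots,\{s_k=0\},\Sigma_{k+1},\ldots,\Sigma_m$$
are in general position and
\begin{equation}\label{e:step}
\|(D_k-T_k)\wedge\Theta_k\|_*<\frac\delta m,\qquad
\Theta_k:=D_1\wedge\ldots\wedge D_{k-1}\wedge T_{k+1}\wedge\ldots\wedge T_m.
\end{equation}

Suppose that $D_1,\ldots,D_{k-1}$ have been chosen, so that $\Theta_k$ is fixed. Apply Proposition \ref{P:Bergman} to $(L_k,h_k)$ with $F$ trivial. On compact subsets of a chart we have
$$u-C\leq u_p\leq C\quad\text{for large }p,\qquad u_p\to u\quad\text{pointwise}.$$
Covering $X$ by finitely many such sets, we see that $\Bs V_p\subset\Sigma_k$ for large $p$. By (W), $u$ is locally integrable for $\mu_{\Theta_k}$. So the globally defined functions $u_p-u$ tend to $0$ in $L^1(\mu_{\Theta_k})$ by dominated convergence, and \eqref{e:norm} gives
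$$\|(p^{-1}\gamma_p-T_k)\wedge\Theta_k\|_*\to0.$$
By Lemmas \ref{L:gp}(a) and \ref{L:Gauss}, for each large $p$ some $s\in V_p$ preserves general position and satisfies
$$\|p^{-1}([s=0]-\gamma_p)\wedge\Theta_k\|_*\leq C\|\Theta_k\|/p.$$
Taking $p_k=p$ large and $s_k=s$ gives \eqref{e:step}.

Summing \eqref{e:step} over $k$, we get $\|D_1\wedge\ldots\wedge D_m-T_1\wedge\ldots\wedge T_m\|_*<\delta$. If $p$ is any common multiple of $p_1,\ldots,p_m$, then $D_k=p^{-1}[s_k^{p/p_k}=0]$. Hence $D_1\wedge\ldots\wedge D_m\in\Ac^p$, which proves $(\ast)$.
\end{proof}

\section{Equidistribution for adjoint line bundles}\label{S:equi}

In Theorem \ref{T:3} all $m$ factors vary together, so we need a continuity property of wedge products.

\begin{proposition}\label{P:wedge}
Let $\Sigma_1,\ldots,\Sigma_m\subset X$ be in general position. For $p\in\mathbb{N}\cup\{\infty\}$, let $(T_{1,p},\ldots,T_{m,p})$ be admissible tuples of currents on $X$ whose cohomology classes stay bounded. Assume that near every point of $X$ they have psh potentials $u_{k,p}$ such that:
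\begin{itemize}
\item[(i)] the $u_{k,p}$ are uniformly bounded above;
\item[(ii)] off $\Sigma_k$, the function $u_{k,\infty}$ is continuous and $u_{k,p}\to u_{k,\infty}$ locally uniformly.
\end{itemize}
Then $R_p:=T_{1,p}\wedge\ldots\wedge T_{m,p}$ converges weakly to $R_\infty$ on $X$.
\end{proposition}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{T:3}]
Apply Proposition \ref{P:Bergman} to $(L_k,h_k)$ with $F=K_X$ and $W=X\setminus\Sigma_k$. By part (b), any neighborhood of $\Sigma_k$ contains $\Bs V_{k,p}$ for large $p$. By Lemma \ref{L:gp}(b), these $m$ base loci are in general position for large $p$; in particular $V_{k,p}\neq0$. Let $\gamma_{k,p}$ be the Fubini-Study current of $V_{k,p}$. Its class is $p\,c_1(L_k)+c_1(K_X)$. Proposition \ref{P:Bergman} shows that Proposition \ref{P:wedge} applies to $T_{k,p}=p^{-1}\gamma_{k,p}$ and $T_{k,\infty}=c_1(L_k,h_k)$. Hence
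\begin{equation}\label{e:FS}
p^{-m}\,\gamma_{1,p}\wedge\ldots\wedge\gamma_{m,p}\to\bigwedge_{k=1}^mc_1(L_k,h_k).
\end{equation}

Realize $\sigma_\infty$ by independent Gaussian sections $s_{pk}\in V_{k,p}$. For large $p$, Lemma \ref{L:gp}(a), applied $m$ times, shows that the zero sets of $s_{p1},\ldots,s_{pm}$ are almost surely in general position.\footnote{This event is open by Lemma \ref{L:gp}(b). The products below depend measurably on the sections: by (W), they are locally the limits of the smooth forms obtained by replacing each potential $\log|f|$, with $f$ scalar or vector valued, by $\frac12\log(|f|^2+1/j)$.} Then
$$Z_p:=\bigwedge_k[s_{pk}=0]-\bigwedge_k\gamma_{k,p}=\sum_{k=1}^m\big([s_{pk}=0]-\gamma_{k,p}\big)\wedge\Theta_{k,p},$$
where $\Theta_{k,p}=\bigwedge_{j<k}[s_{pj}=0]\wedge\bigwedge_{j>k}\gamma_{j,p}$. The current $\Theta_{k,p}$ is independent of $s_{pk}$. Its mass is determined by cohomology and is $O(p^{m-1})$. Lemma \ref{L:Gauss}, applied conditionally on the sections $s_{pj}$ with $j<k$, therefore gives
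$$\E\,\|p^{-m}Z_p\|_*^2\leq Cp^{-2}.$$
So $\sum_p\|p^{-m}Z_p\|_*^2$, summed over large $p$, has finite expectation, and $p^{-m}Z_p\to0$ almost surely. Together with \eqref{e:FS}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:wedge}]
We use induction on $m$, starting from the empty product $1$. Thus we may assume that $\bigwedge_{k\in J}T_{k,p}\to\bigwedge_{k\in J}T_{k,\infty}$ for every $J\subsetneq\{1,\ldots,m\}$.

We also use an elementary fact. Suppose that $\Theta_p\to\Theta$ are positive closed currents, and that psh functions $v_p$ converge locally uniformly to a continuous function $v$. The $\Theta_p$ have locally bounded mass, so $v_p\Theta_p\to v\Theta$, and hence
\begin{equation}\label{e:unif}
dd^cv_p\wedge\Theta_p\to dd^cv\wedge\Theta.
\end{equation}

Put $\Gamma=\Sigma_1\cap\ldots\cap\Sigma_m$. Let $U$ be an open set so small that the potentials $u_{k,p}$ are defined on it and each $\Sigma_k\cap U$ is the zero set of a holomorphic map $f_k:U\to\C^N$. Put $\rho_k=\log|f_k|$.

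\smallskip\noindent
{\it Step 1. If $\Phi$ is a test form on $U$ with $dd^c\Phi=0$ near $\Gamma$, then $\langle R_p,\Phi\rangle\to\langle R_\infty,\Phi\rangle$.}

For $M>0$ and $p\leq\infty$, set
$$a_{k,p}=\max(u_{k,p}+\rho_k,-M),\qquad b_k=\max(\rho_k,-M),\qquad w_{k,p}=u_{k,p}-a_{k,p}+b_k.$$
Note that $w_{k,p}=0$ wherever $u_{k,p}+\rho_k$ and $\rho_k$ both exceed $-M$. Each point of the compact set $K=\supp dd^c\Phi$ lies outside some $\Sigma_k$. By (ii), it has a neighborhood where $\rho_k$ and the $u_{k,p}$, for large $p\leq\infty$, are uniformly bounded. So we can fix $M$ and $p_0$ such that, for $p_0\leq p\leq\infty$, each point of $K$ has a neighborhood on which one of $w_{1,p},\ldots,w_{m,p}$ vanishes identically.

Define
$$\Psi_p=w_{1,p}\,dd^cw_{2,p}\wedge\ldots\wedge dd^cw_{m,p}$$
by multilinear expansion. Every term is defined by (W), because $a_{k,p}$ and $b_k$ are locally bounded psh functions. By additivity, $\Psi_p$ vanishes on any open set where one of the $w_{k,p}$ does, so it vanishes near $K$. Writing $dd^c\Psi_p=\bigwedge_kdd^cw_{k,p}=R_p+Q_p$, we obtain
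\begin{equation}\label{e:key}
\langle R_p,\Phi\rangle+\langle Q_p,\Phi\rangle=\langle\Psi_p,dd^c\Phi\rangle=0,\qquad p_0\leq p\leq\infty.
\end{equation}

Up to sign, each term of $Q_p$ is a product of fewer than $m$ of the $T_{k,p}$ with factors $dd^ca_{k,p}$ or $dd^cb_k$. The functions $b_k$ are continuous. By (i), all the $a_{k,p}$ equal $-M$ on a fixed neighborhood of $\Sigma_k\cap U$. Hence, by (ii), $a_{k,\infty}$ is continuous and $a_{k,p}\to a_{k,\infty}$ locally uniformly on all of $U$. The induction hypothesis and repeated use of \eqref{e:unif} give $Q_p\to Q_\infty$. Step 1 now follows from \eqref{e:key}.

\smallskip\noindent
{\it Step 2. Conclusion.}

The masses of the $R_p$ are bounded, since the classes are. Let $R$ be a limit point of $\{R_p\}$. Then $R-R_\infty$ is closed, of order zero and of bidimension $(n-m,n-m)$. By Step 1 it is supported in $\Gamma$, and $\dim\Gamma\leq n-m$. So (S) gives $R-R_\infty=\sum_jc_j[Y_j]$, where the $Y_j$ are the components of $\Gamma$ of dimension $n-m$.

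Take a point of $Y_j$ at which $\Gamma$ is smooth. Choose a small coordinate polydisc $U$ around it, with coordinates $(z',z'')\in\C^m\times\C^{n-m}$ in which $\Gamma\cap U=\{z'=0\}$. Let $\Phi=\chi(z')\beta(z'')$. Here $\chi$ is a cut-off function equal to $1$ near $0$, and $\beta$ is a test form of top degree in $z''$ with integral $1$ (take $\beta=1$ if $m=n$). Near $\Gamma$ we have $dd^c\Phi=dd^c\beta=0$ for degree reasons. Step 1 gives $c_j=\langle R-R_\infty,\Phi\rangle=0$. Thus $R=R_\infty$.
\end{proof}

\begin{thebibliography}{XXXXX}

\bibitem[Ba]{Ba} T.\ Bayraktar, {\em Equidistribution of zeros of random holomorphic sections}, Indiana Univ.\ Math.\ J.\ {\bf 65} (2016), 1759--1793.

\bibitem[BG]{BG} A.\ Bojnik and O.\ G\"uny\"uz, {\em Random systems of holomorphic sections of a sequence of line bundles on compact K\"ahler manifolds}, arXiv:2401.08243.

\bibitem[CM1]{CM1} D.\ Coman and G.\ Marinescu, {\em Equidistribution results for singular metrics on line bundles}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ (4) {\bf 48} (2015), 497--536.

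\bibitem[CM2]{CM2} D.\ Coman and G.\ Marinescu, {\em Convergence of Fubini-Study currents for orbifold line bundles}, Internat.\ J.\ Math.\ {\bf 24} (2013), 1350051.

\bibitem[CM3]{CM3} D.\ Coman and G.\ Marinescu, {\em On the approximation of positive closed currents on compact K\"ahler manifolds}, Math.\ Rep.\ (Bucur.) {\bf 15 (65)} (2013), 373--386.

\bibitem[CMN1]{CMN1} D.\ Coman, G.\ Marinescu and V.-A.\ Nguy\^en, {\em H\"older singular metrics on big line bundles and equidistribution}, Int.\ Math.\ Res.\ Notices {\bf 2016}, no.\ 16, 5048--5075.

\bibitem[CMN2]{CMN2} D.\ Coman, G.\ Marinescu and V.-A.\ Nguy\^en, {\em Approximation and equidistribution results for pseudo-effective line bundles}, arXiv:1701.00120 (2017).

\bibitem[D1]{D82} J.-P.\ Demailly, {\em Estimations $L^2$ pour l'op\'erateur $\overline\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ {\bf 15} (1982), 457--511.

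\bibitem[D2]{D92} J.-P.\ Demailly, {\em Regularization of closed positive currents and intersection theory}, J.\ Algebraic Geom.\ {\bf 1} (1992), 361--409.

\bibitem[D3]{D93} J.-P.\ Demailly, {\em Monge-Amp\`ere operators, Lelong numbers and intersection theory}, in {\em Complex analysis and geometry}, Plenum, New York, 1993, 115--193.

\bibitem[D4]{D93b} J.-P.\ Demailly, {\em A numerical criterion for very ample line bundles}, J.\ Differential Geom.\ {\bf 37} (1993), 323--374.

\bibitem[D5]{Dbook} J.-P.\ Demailly, {\em Complex Analytic and Differential Geometry}, Institut Fourier, Grenoble, version of June 21, 2012.

\bibitem[DS]{DS} T.-C.\ Dinh and N.\ Sibony, {\em Distribution des valeurs de transformations m\'eromorphes et applications}, Comment.\ Math.\ Helv.\ {\bf 81} (2006), 221--258.

\bibitem[FS]{FS} J.\ E.\ Forn\ae ss and N.\ Sibony, {\em Oka's inequality for currents and applications}, Math.\ Ann.\ {\bf 301} (1995), 399--419.

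\bibitem[OT]{OT} T.\ Ohsawa and K.\ Takegoshi, {\em On the extension of $L^2$ holomorphic functions}, Math.\ Z.\ {\bf 195} (1987), 197--204.

\bibitem[Sh]{Sh} B.\ Shiffman, {\em Convergence of random zeros on complex manifolds}, Sci.\ China Ser.\ A {\bf 51} (2008), 707--720.

\bibitem[SZ]{SZ} B.\ Shiffman and S.\ Zelditch, {\em Distribution of zeros of random and quantum chaotic sections of positive line bundles}, Comm.\ Math.\ Phys.\ {\bf 200} (1999), 661--683.

\end{thebibliography}
\end{document}
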